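\documentclass[twocolumn,secnumarabic,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ZK}{Z_{\rm KS}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\hx}{\hat x}

\begin{document}

\title{Bare-Bones de Sitter in Deep Throats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in closed form the gauge coupling of magnetized D7 branes that descend part of the way into a Klebanov-Strassler throat. Their gaugino condensate depends on the conifold modulus, and can therefore lower the energy of an anti-D3 brane at the tip. We show that this effect is enough to stabilize the K\"ahler modulus. With no flux superpotential, a single condensate and the full antibrane tension, the four-dimensional potential has de Sitter minima in arbitrarily deep throats, as soon as one parameter exceeds a sharp threshold. We give an example with throat tadpole $KM=256$, a hundred times smaller than in the original bare-bones proposal. We also show that deep throats have no vacuum if the prefactor of the condensate is constant, as it is in that proposal.
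\end{abstract}

\maketitle

\section{Introduction}

Our Universe appears to have a positive vacuum energy, and it is still disputed whether String Theory admits metastable vacua of this kind \cite{Obied}. The best-studied proposal, due to Kachru, Kallosh, Linde and Trivedi (KKLT) \cite{KKLT}, balances a small flux superpotential $W_0$ against a non-perturbative effect and against the energy of an anti-D3 brane in a Klebanov-Strassler (KS) throat \cite{KS}. Small values of $W_0$ can now be engineered \cite{DKMM}, and have led to explicit candidate vacua \cite{Candidate}, by now more than a million \cite{Million}. All of them rely on a nonzero $W_0$. Its size has to be matched to the depth of the throat, and its use as a starting point has been questioned \cite{Sethi}.

Bena, Dudas, Gra\~na, Lo Monaco and Toulikas \cite{BB} proposed to do without this ingredient. In their ``bare-bones'' construction the fluxes preserve supersymmetry, and $W_0$ is replaced by a superpotential that the antibrane itself induces. They displayed a de Sitter minimum for a throat with conifold modulus $Z\approx10^{-4}$ and D3 tadpole $KM=26800$, and asked whether the tadpole can be reduced.

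In this Letter we obtain bare-bones vacua with a much smaller tadpole, and in throats of any depth. This requires a new mechanism. We prove that, when the antibrane tension is kept in the potential, the induced superpotential is too small to hold the K\"ahler modulus, both in deep throats and in the example of \cite{BB}.

The mechanism uses the fact that the prefactor $A$ of the non-perturbative superpotential depends on $Z$. A condensate then displaces $Z$, and so changes the redshift of the antibrane. For a suitable value of the axion this lowers the energy by an amount linear in the condensate, whereas the condensate itself costs only a quadratic amount. If the D7 branes reach far enough into the throat, the competition produces a minimum, and its energy is automatically positive. We compute $A$ from the brane action in section \ref{sec:10d}, set up the potential in section \ref{sec:4d}, and find its minima in section \ref{sec:dS}. Like \cite{BB}, we work in a four-dimensional effective theory and do not build a compact model.

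Several earlier ideas are close to ours. A coupling between the antibrane goldstino and the condensate was proposed in \cite{MRW}, and its de Sitter vacua were studied in \cite{KLMS} with $W_0\neq0$ and a free coefficient. Here such a coupling is mediated by $Z$, and it replaces $W_0$. The D7 gaugino mass induced by antibranes was studied in \cite{HGM,BBgaugino}. Racetrack models \cite{Krasnikov} also work at $W_0=0$, but need two condensates, while \cite{BKS} uses the nonzero on-shell superpotential of the throat as $W_0$.

\section{D7 branes in the throat}
\label{sec:10d}

We use the Einstein frame and set $2\pi\sqrt{\alpha'}=1$. The throat is the deformed conifold $\sum_{i=1}^4z_i^2=Z$, with radial coordinate $\tau$ defined by $\sum|z_i|^2=|Z|\cosh\tau$. We wrap $n$ probe D7 branes on the Kuperstein divisor $D_\mu=\{z_4=\mu\}$ \cite{Kuperstein}. Their gaugino condensate is proportional to $e^{-S/n}$, where \cite{Baumann}
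\begin{equation}
\re S=2\pi\int_{D_\mu}\Big[\frac h2\,J\wedge J-\frac{(F-B)\wedge(F-B)}{2g_s}\Big].
\label{S}
\end{equation}
Here $h$ is the warp factor, $J$ the unwarped K\"ahler form and $F$ an Abelian worldvolume flux. This action was estimated in \cite{Explicit}, and the supersymmetric flux that we use was constructed in \cite{HGM,Dymarsky,BD}. We need the exact dependence of \eqref{S} on $\mu/\sqrt Z$, so we set $Z=1$ for the moment.

With $\varphi=\tau\coth\tau-1$, the KS solution has \cite{KS,HKO}
\begin{equation}
\begin{split}
B&=\frac{ig_sM}{8\pi^2}\frac{\varphi}{\sinh^2\tau}\,\epsilon_{ijkl}\,z_i\bar z_j\,dz_k\wedge d\bar z_l\,,\\
h'&=-\frac{g_sM^2}{8\pi^4}\frac{k\,\varphi}{\sinh\tau}\,,\quad
k=\frac{(\sinh2\tau-2\tau)^{1/3}}{2^{1/3}\sinh\tau}\,,
\end{split}
\end{equation}
where $k$ is the derivative of the K\"ahler potential with respect to $\sum|z_i|^2$. On $D_\mu$ we write $(z_1,z_2,z_3)=\kappa\zeta$, with
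\begin{equation}
\mu=\cosh\eta\,,\quad\kappa=i\sinh\eta\,,\quad\zeta=\cc\,e_1+i\sss\,e_2\,.
\end{equation}
We take $\re\eta>0$ and abbreviate $\cc=\cosh\frac\chi2$, $\sss=\sinh\frac\chi2$. The $e_a$ are an orthonormal frame of $\mathbb R^3$, with $de_1=\sigma_3e_2-\sigma_2e_3$ and $d\sigma_1=-\sigma_2\wedge\sigma_3$, and cyclically. Then $\cosh\tau=|\mu|^2+|\kappa|^2\cosh\chi$, so the branes end at $\tau_0=2\,\re\eta$. Note also that $\im(\bar\mu\kappa)=\frac12\sinh\tau_0$.

The components of the real $(1,1)$-form $d\zeta\times d\bar\zeta$ along $e_1$ and $e_2$ are
\begin{equation}
\begin{split}
Y_1&=2\cc^2\,\sigma_2\wedge\sigma_3+\cc\sss\,d\chi\wedge\sigma_1\,,\\
Y_2&=2\sss^2\,\sigma_3\wedge\sigma_1+\cc\sss\,d\chi\wedge\sigma_2\,.
\end{split}
\end{equation}
The pull-backs of $J$ and $B$, and the worldvolume flux, are
\begin{equation}
\begin{split}
J&=-\tfrac12\,d\big(|\kappa|^2k\sinh\chi\,\sigma_3\big)\,,\\
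B&=-\frac{g_sM|\kappa|^2\varphi}{4\pi^2\sinh^2\tau}\big[\im(\bar\mu\kappa)\,\cc Y_1+\re(\bar\mu\kappa)\,\sss Y_2\big],\\
F&=\frac p{4\pi}\,d\Big(\frac{\sigma_1}{\cc}\Big)=-\frac{p}{8\pi\cc^3}\,Y_1\,.
\end{split}
\end{equation}
The integer $p$ is the flux through the two-sphere $\chi=0$. Since $J\wedge Y_{1,2}=0$, the configuration is supersymmetric. In the complex orientation, $d\chi\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$ integrates to $-8\pi^2\int d\chi$.

Let us first evaluate the $F$-independent part of \eqref{S}. By Stokes' theorem the volume of $D_\mu$ below $\tau$ is $\mathcal V=\pi^2k^2Q\sinh^2\tau$, where
\begin{equation}
Q=\frac{|\kappa|^4\sinh^2\chi}{\sinh^2\tau}=1-2\,\frac{|\mu|^2\cosh\tau-\re\mu^2}{\sinh^2\tau}\,.
\end{equation}
This function vanishes at $\tau_0$ and obeys
\begin{equation}
\begin{split}
\tfrac12Q'\sinh^3\tau&=|\mu\cosh\tau-\bar\mu|^2\\
&=4|\kappa|^2\big[(\im\bar\mu\kappa)^2\cc^4+(\re\bar\mu\kappa)^2\sss^4\big].
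\end{split}
\end{equation}
Using also $\varphi'=k^3\sinh\tau$, we find
\begin{equation}
\begin{split}
-2\pi\,\mathcal V\,h'&=\frac{g_sM^2}{8\pi}\,(\varphi^2)'\,Q\,,\\
-\frac\pi{g_s}\int B\wedge B&=\frac{g_sM^2}{8\pi}\int_{\tau_0}d\tau\,\varphi^2\,Q'\,.
\end{split}
\end{equation}
After integrating $h\,d\mathcal V$ by parts, the two contributions combine into a total derivative. Their sum is
\begin{equation}
S_0=\Big[2\pi h\mathcal V+\frac{g_sM^2}{8\pi}\varphi^2Q\Big]_{\tau_{\rm UV}}\,,
\end{equation}
which is independent of $\mu$ when the cutoff $\tau_{\rm UV}$ is large, because $Q\to1$.

The remaining integrals are $\int F\wedge F=-p^2/2$ and
\begin{equation}
\begin{split}
\int F\wedge B&=-\frac{p\,g_sM}{2\pi}\,\im(\bar\mu\kappa)\int_{\tau_0}^\infty\frac{\varphi\,d\tau}{\sinh\tau}\\
&=-\frac{p\,g_sM}{4\pi}\,\tau_0\,,
\end{split}
\end{equation}
where we used $(\tau/\sinh\tau)'=-\varphi/\sinh\tau$. Restoring $Z$, we arrive at
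\begin{equation}
\re S=S_0+\frac{\pi p^2}{2g_s}-pM\log\Big|\frac{\mu+\sqrt{\mu^2-Z}}{\sqrt Z}\Big|\,.
\label{Sexact}
\end{equation}
The action is smallest when $F$ screens the $B$-field at the bottom of the branes, which for $|Z|\ll|\mu|^2$ means
\begin{equation}
p\simeq\frac{g_sM}{2\pi}\log\Big|\frac{4\mu^2}{Z}\Big|\,.
\label{p}
\end{equation}
We take $p$ to be the integer nearest to this value.

Equation \eqref{Sexact} holds on the supersymmetric solution, and we must now match it to a superpotential. Holomorphy fixes $\im S$, and the argument of the logarithm factorizes into $2\mu/\sqrt Z$ and $\frac12(1+\sqrt{1-Z/\mu^2})$. The first factor is the running of the cascade. It is determined by the fluxes at the scale of the branes, and is present even on the singular conifold \cite{KT}, so we absorb it into a constant $A_0$. The second factor is the response to the deformation of the tip, and it tends to one when the tip is far away. We identify it with the dependence on the dynamical field $Z$.

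We choose a divisor that crosses the throat along both $D_\mu$ and $D_{-\mu}$, with equal fluxes. This preserves the symmetry $z_i\to-z_i$, which forbids the relevant perturbation of the throat linear in $z_i$. The non-perturbative superpotential is then $A(Z)e^{-a\rho}$, with $a=2\pi/n$ and
\begin{equation}
A=A_0\Big(\frac{1+R}2\Big)^{2pM/n},\qquad R=\sqrt{1-Z/\mu^2}\,.
\label{A}
\end{equation}
It follows that
\begin{equation}
\frac{A'}A=-\frac1{Z_*}\,\frac2{R(1+R)}\,,\qquad Z_*\equiv\frac{2n\mu^2}{pM}\,.
\label{Zstar}
\end{equation}
The prefactor thus varies on a scale $Z_*$ set by the depth of the branes. An on-shell computation cannot detect terms in $\log A$ proportional to $(Z/\mu^2)\log(Z/\ZK)$, where $\ZK$ is the supersymmetric value of $Z$. If their coefficient has the natural size $g_sM^2/(2\pi n)$, they correct $Z_*$ at relative order $1/\log|4\mu^2/Z|$. From now on we take \eqref{A} as part of the definition of the effective theory.

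\section{4d supergravity description}
\label{sec:4d}

We use the effective theory of \cite{BB}, which builds on \cite{DST,BDGL,BKS,DL}, and change only the prefactor $A$. The axion-dilaton and the other complex-structure moduli are frozen. The fields are the K\"ahler modulus $\rho$, the conifold modulus $Z$ and the nilpotent goldstino $X$ of $\overline N$ antibranes:
\begin{equation}
\begin{split}
\mathcal K&=-3\log\Big(r-\frac{|X|^2}3\Big)+\log(\gamma^4g_s)\,,\\
W&=\frac M{2\pi i}\big[Z(1-\ell)-(1-\delta)\ZK\big]\\
&\quad+\sqrt{\frac{c''\lambda}{\pi g_s}}\,Z^{2/3}X+A(Z)\,e^{-a\rho}\,.
\end{split}
\label{KW}
\end{equation}
Here $\gamma$ is a constant, $c'\approx1.18$, $c''\approx1.75$, and
\begin{equation}
\begin{split}
r&=\rho+\bar\rho-\tfrac\xi3|Z|^{2/3}\,,\qquad\xi=9c'g_sM^2\,,\\
\ell&=\log(Z/\ZK)\,,\qquad\ZK=\Lambda_{\rm UV}^3e^{-2\pi K/(g_sM)}\,,\\
\lambda&=\overline N/(g_sM^2)\,,\qquad\nu=4\pi c'c''\lambda\,.
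\end{split}
\end{equation}
The constant $\delta$ represents the antibrane-induced superpotential $-0.87\,i\lambda MZ$ of \cite{BB}, so that $\delta\approx0.21\,\nu$. We allow any $0\le\delta\le\nu/4$. Without antibranes, the flux superpotential and its derivative both vanish at $Z=\ZK$.

The scalar potential at $X=0$ is\footnote{Ref.~\cite{BB} also keeps a dilaton F-term, which adds a positive term proportional to $r^{-3}$. It strengthens the runaway found in this section. In section \ref{sec:dS} it is a correction of relative order $y/x$, below $10^{-7}$ in our example.}
\begin{equation}
\begin{split}
V=\frac{\gamma^4g_s}{r^2}\Big\{&\frac9\xi|Z|^{4/3}|W_Z|^2+|W_X|^2+\frac{\rho+\bar\rho}3|W_\rho|^2\\
&-2\,\re\big[\overline W_{\!\rho}\,(W-ZW_Z)\big]\Big\}\,.
\end{split}
\end{equation}
It is convenient to introduce
\begin{equation}
\begin{split}
&x=a\,\re\rho\,,\qquad y=ac'g_sM^2|\ZK|^{2/3}\,,\\
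&u=\frac{2\pi i}M\,A'(Z)e^{-a\rho}\,,\qquad\omega=\frac{2\pi i}{M\ZK}\,A(Z)e^{-a\rho}\,.
\end{split}
\end{equation}
Then $W_Z=\frac M{2\pi i}(u-\ell)$, and with no approximation
\begin{equation}
\begin{split}
V=\frac{V_0}{(x-x_0)^2}\Big\{&e^{\frac43\re\ell}\big(|\ell-u|^2+\nu\big)+\frac{2y}3(x+3)|\omega|^2\\
&+2y\,\re\big[\bar\omega\big(e^\ell(1-u)-1+\delta\big)\big]\Big\},
\end{split}
\label{V}
\end{equation}
where $x_0=\frac32ye^{\frac23\re\ell}$ and $V_0=\gamma^4a^2|\ZK|^{4/3}/(16\pi^2c')$. The K\"ahler potential is defined for $x>x_0$.

In the absence of the condensate, the braces reduce to the function $U(\ell)$, with
\begin{equation}
U(s)=e^{\frac43\re s}\big(|s|^2+\nu\big)\,.
\end{equation}
We assume $\nu<9/16$, which is the stability bound of \cite{BDGL}. Then $U$ has exactly two critical points, a non-degenerate minimum $s_0$ and a saddle $s_1$:
\begin{equation}
s_{0,1}=-\tfrac34\pm\sqrt{\tfrac9{16}-\nu}\,,\qquad U_0\equiv U(s_0)\,.
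\end{equation}

We now show that a constant prefactor cannot stabilize $\rho$ in a deep throat. Set $u=0$, fix $Z$ and $\im\rho$, and define
\begin{equation}
D=|e^\ell-1+\delta|\,,\quad\Gamma_0=\frac{3yD^2}{U(\ell)}\,,\quad v=\frac{2yD|\omega|}{U(\ell)}\,.
\end{equation}
If $D=0$, the potential clearly decreases with $x$. Otherwise the braces in \eqref{V} equal $U[1-v\cos\alpha+(x+3)v^2/(2\Gamma_0)]$, for a fixed angle $\alpha$ and with $v\propto e^{-x}$. Writing $t=x-x_0$ and using $0<t\le x$, we obtain
\begin{equation}
\begin{split}
\frac{t^3\partial_xV}{V_0U}&=(t+2)v\cos\alpha-2\\
&\quad-\frac{v^2}{2\Gamma_0}\big[t(2x+5)+2(x+3)\big]\\
&\le(t+2)\Big[v-\frac{(2t+3)v^2}{2\Gamma_0}\Big]-2\\
&\le\frac{(t+2)\,\Gamma_0}{2(2t+3)}-2<\frac{\Gamma_0}3-2\,.
\end{split}
\label{nogo}
\end{equation}
Hence \emph{for constant $A$, any critical point must have $\Gamma_0>6$}, whatever the value of $A$.

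This condition is hard to meet. From $|e^\ell-1|\le|\ell|\max(1,e^{\re\ell})$ and the Cauchy-Schwarz inequality,
\begin{equation}
D^2\le\big(|\ell|^2+\nu\big)\big[\max(1,e^{2\re\ell})+\delta^2/\nu\big]\,.
\end{equation}
Thus $\Gamma_0<23\,y$ in the strip $|\re\ell|\le3/2$, which contains both $s_0$ and $s_1$. For $y\le1/4$ the strip has no critical point, and this covers every sufficiently deep throat.

At $\ell=s_0$ and small $\lambda$, with the value of $\delta$ taken from \cite{BB}, one finds more precisely $\Gamma_0\approx19\,a\overline N|\ZK|^{2/3}$. The example of \cite{BB} has $a=\pi/3$, $g_s=1/2$, $K=134$ and $M=200$, which gives $\Gamma_0\approx0.07$. It is therefore not a minimum of the complete potential. As far as we can tell, the potential plotted there contains the ten-dimensional F-terms, which contribute at order $\lambda^2$, but not the tension $|W_X|^2$, which is of order $\lambda$.

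\section{De Sitter minima}
\label{sec:dS}

We now restore the prefactor \eqref{A}. The condensate moves the zero of $W_Z$ to $Z=\ZK e^u$, which suggests using $s=\ell-u$ and $u$ as coordinates on field space. Define
\begin{equation}
\begin{split}
&w=\tfrac43|u|\,,\qquad x_1=\log\frac{8\pi|A_0|}{3M|Z_*|}\,,\qquad\theta=\frac{\ZK}{Z_*}\,,\\
&\Gamma=\frac{4U_0|\theta|^2}{3y}=\frac{4U_0}{3ac'g_sM^2}\,\frac{|\ZK|^{4/3}}{|Z_*|^2}\,.
\end{split}
\label{Gamma}
\end{equation}
Using \eqref{Zstar}, we have exactly
\begin{equation}
\omega=-\frac u\theta\,\frac{R(1+R)}2\,,\qquad x=\hx+\log\Big|\frac{A'(Z)}{A'(0)}\Big|\,,
\label{exact}
\end{equation}
with $\hx=x_1-\log w$. When the branes end far above the tip, $\theta$ is small. At fixed $\Gamma$, the quantities $x-\hx$, $x_0$, $R-1$ and the last term of \eqref{V} are then all $O(\theta)$ or smaller. What remains of the potential is
\begin{equation}
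\widehat V=\frac{V_0}{\hx^2}\Big[U(s)\,e^{\frac43\re u}+U_0\,\frac{(\hx+3)\,w^2}{2\Gamma}\Big]\,,
\label{Vhat}
\end{equation}
on the domain $\hx>0$. The first term is the energy of the antibrane in the shifted throat, and the second is the cost of the condensate. Both are positive.

The minima of \eqref{Vhat} can be classified completely. \emph{For $x_1\ge4$ there is a threshold $\Gamma_c$, with}
\begin{equation}
8<\Gamma_c\le8\,e^{15/(2x_1)}\,,
\label{threshold}
\end{equation}
\emph{such that $\widehat V$ has exactly one local minimum if $\Gamma>\Gamma_c$, and none otherwise. This minimum is non-degenerate and has positive energy.}

To prove this, note that minimizing in $s$ and in the phase of $u$ forces $s=s_0$ and $u=-|u|$. On this locus the Hessian is block diagonal, and it is positive in these three directions. We are left with $\widehat V=V_0U_0f$, where
\begin{equation}
f=\frac1{\hx^2}\Big[e^{-w}+\frac{(\hx+3)w^2}{2\Gamma}\Big]\,,\qquad w=e^{x_1-\hx}\,.
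\end{equation}
Its derivative is given by
\begin{equation}
\hx^3f'=(\hx w-2)e^{-w}-\frac{w^2}{2\Gamma}(2\hx+3)(\hx+2)\,.
\end{equation}
This is negative outside the interval $I$ on which $\hx w>2$. Inside $I$ it has the sign of $\Gamma-G$, where
\begin{equation}
G=\frac{(2\hx+3)(\hx+2)\,w^2e^w}{2(\hx w-2)}\,.
\end{equation}
The function $G$ diverges at both ends of $I$. Since $2/(\hx w)$ is convex in $\hx$, so is $-\log[1-2/(\hx w)]$, and therefore
\begin{equation}
(\log G)''\ge w+\frac1{\hx^2}-\frac4{(2\hx+3)^2}-\frac1{(\hx+2)^2}>0\,,
\end{equation}
where the last step uses $w>2/\hx$. Set $\Gamma_c=\min_IG$. For $\Gamma\le\Gamma_c$ the function $f$ is strictly decreasing. For $\Gamma>\Gamma_c$ the equation $G=\Gamma$ has two simple roots, a minimum of $f$ followed by a maximum.

The lower bound in \eqref{threshold} follows from $G>(\hx w)^2/(\hx w-2)\ge8$. For the upper bound, $x_1\ge4$ ensures that $\hx w=4$ at some $\hx\ge x_1$. At that point $G=8(1+\frac3{2\hx})(1+\frac2{\hx})e^{4/\hx}\le8e^{15/(2x_1)}$. This completes the proof.

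The minimum survives in the complete potential \eqref{V} when the throat is deep. Fix $g_s$, $M$, $\overline N$, $n$, $A_0$ and any $\Gamma>8$, and let $K$ grow. Then
\begin{equation}
|Z_*|\propto|\ZK|^{2/3},\quad|\theta|\propto|\ZK|^{1/3},\quad x_1\simeq\frac{4\pi K}{3g_sM}\,,
\end{equation}
and $\Gamma_c\to8$. On a logarithmic scale, the branes descend two thirds of the way down the throat. The equation $G=\Gamma$ gives, at the minimum,
\begin{equation}
\hx w\to q=\tfrac12\Big(\Gamma+\sqrt{\Gamma^2-8\Gamma}\Big)\,.
\end{equation}
In the coordinates $(s,\log u)$, the Hessian of $\log\widehat V$ is of order one along $s$. Its other two eigenvalues are $q/x$ and $(q/x)\sqrt{1-8/\Gamma}$, to leading order in $1/x$. On a neighborhood of fixed size, $\log(V/\widehat V)$ and its first two derivatives are $O(\theta)$, which is exponentially small in $x$. The implicit function theorem therefore yields \emph{a non-degenerate de Sitter minimum of $V$ for all sufficiently large $K$}. The argument applies equally to any holomorphic prefactor $A_0[1-Z/Z_*+O(Z^2/Z_*^2)]$.

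The kinetic term of $\rho$ is $3|\partial\rho|^2/(4(\re\rho)^2)$, so the vacuum energy and the two lightest masses are, at leading order,
\begin{equation}
\begin{split}
&V=3H^2=\frac{V_0U_0}{x^2}\,,\qquad m^2_{\im\rho}=2qx\,H^2\,,\\
&m^2_{\re\rho}=2qx\sqrt{1-8/\Gamma}\;H^2\,.
\end{split}
\end{equation}
The conifold modulus is much heavier, with $m^2\sim xH^2/y$. The condensate displaces it only by $|u|\simeq3q/(4x)$.

Note that \eqref{threshold} imposes no upper bound on $\Gamma$. In KKLT, by contrast, raising $W_0$ eventually turns the vacuum into anti-de Sitter. Note also that $U_0\simeq\nu$ at small $\lambda$, so that $c'$ cancels from \eqref{Gamma}. In this regime the threshold involves only the probe tension and the holomorphic shift of $Z$. It does not depend on the off-shell K\"ahler metric of $Z$, whose form has been disputed \cite{LR}.

Let us finally give an example with small fluxes:
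\begin{equation}
\begin{split}
&g_s=\tfrac14\,,\quad M=K=16\,,\quad\overline N=1\,,\quad\Lambda_{\rm UV}=1\,,\\
&a=\tfrac\pi3\,,\quad p=4\,,\quad\Gamma=40\,,\quad x_1=21\,.
\end{split}
\end{equation}
It has $\ZK=e^{-8\pi}\approx1.2\cdot10^{-11}$, $\nu\approx0.405$, $U_0\approx0.331$ and $y\approx4.2\cdot10^{-6}$. The last two choices correspond to $|\theta|\approx0.0195$, $|\mu|^2\approx3.3\cdot10^{-9}$ and $|A_0|\approx1.6$. The value $p=4$ agrees with \eqref{p}, and $\overline N/M$ is below the bound for brane-flux annihilation \cite{KPV}.

To show that the complete potential has a minimum, consider the compact region
\begin{equation}
s_1\le\re s\le0\,,\quad|\im s|\le\tfrac12\,,\quad0.3\le w\le1\,,
\end{equation}
with any phase of $u$. At $w=0.3$, $0.7$ and $1$, the function $10^3f$ takes the values $1.560$, $1.416$ and $1.514$. On the boundary of the $s$-rectangle $U\ge1.126\,U_0$, and the first term of $f$ is at least $55\%$ of $f$ throughout the region. Hence $\widehat V$ exceeds its interior minimum by a factor of at least $1.069$ on the whole boundary.

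In this region $|Z/Z_*|<0.042$ and $|Z/\mu^2|<0.008$, so \eqref{exact} gives $|x-x_0-\hx|<0.05$. We can then compare \eqref{V} with \eqref{Vhat} term by term:
\begin{itemize}
\item The overall factors differ by less than $0.5\%$.
\item The first terms agree, and the second terms differ by less than $1.5\%$.
\item Since $|e^\ell(1-u)-1+\delta|<4.8$, the last term of \eqref{V} is smaller than $0.005\,U_0$ in modulus, while the bracket in \eqref{Vhat} exceeds $0.64\,U_0$.
\end{itemize}
Altogether $|V/\widehat V-1|<0.03$. As $0.97\times1.069>1.03$, the potential $V$ attains its smallest value in the interior of the region, and this value is positive. The minimum of $\widehat V$ lies at $w\approx0.69$, where $\re\rho\approx20$ and $|Z|\approx5\cdot10^{-12}$, and the two components of $\rho$ have masses of about $25H$ and $22H$. The throat contributes $KM=256$ to the tadpole.

\section{Conclusions}

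We have shown that supersymmetric fluxes, one gaugino condensate and an anti-D3 brane suffice to produce de Sitter minima of the four-dimensional potential, with the antibrane tension fully included. The superpotential induced by the antibrane cannot achieve this in a deep throat, because of the bound \eqref{nogo}. The dependence of the condensate on the conifold modulus can, whenever $\Gamma$ exceeds a threshold that tends to $8$. Compared with \cite{BB}, our example has a tadpole a hundred times smaller and a conifold modulus seven orders of magnitude smaller.

These vacua differ from those of KKLT in that the antibrane is what stabilizes the volume: if it is removed, $\rho$ runs away. Their energy is exponentially small, but it remains comparable to the redshifted antibrane tension. They are therefore relevant to the question of whether de Sitter vacua exist, rather than to the observed cosmological constant.

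The statements of sections \ref{sec:4d} and \ref{sec:dS} are proved for the effective theory defined by \eqref{A} and \eqref{KW}. Its embedding in String Theory remains open in three respects. First, \eqref{A} was matched to a probe computation on the supersymmetric solution, and we kept only the $SO(4)$-invariant mode of the throat. We have not computed the D7 backreaction, nor the quadrupole perturbation that makes the antibrane energy depend on its position on the tip. Second, one needs a compactification with a rigid divisor at exponentially small $\mu$, in which the fluxes fix $\log\mu$ as well as $\log\ZK$.

Third, we inherit the singular-bulk problem \cite{CMW,GHJ}. By \eqref{Sexact}, the throat contributes a positive amount of order $KM\log(\Lambda_{\rm UV}^3/|\mu|^2)$ to the brane action. In our example this adds several hundred to $\re S/n$. Having $A_0$ of order one at $x\approx21$ requires the bulk to cancel most of it. It would be interesting to see whether this can happen in compactifications with many K\"ahler moduli, such as those of \cite{Candidate,Million}, where the overall volume is much larger than that of the individual divisors.

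\end{document}
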